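\documentclass[onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\spider}[2]{\tikz[baseline=-0.6ex]{\draw(-0.52,0)--(0.52,0);
\node[draw,rounded corners=2mm,fill=#1,inner sep=2pt,minimum size=5mm]{$#2$};}}
\newcommand{\zs}[1]{\spider{green!15}{#1}}
\newcommand{\xs}[1]{\spider{red!40}{#1}}
\newcommand{\wire}{\tikz[baseline=-0.6ex]{\draw(0,0)--(0.9,0);}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tP}{\widetilde{\mathcal{P}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\tr}{tr}

\begin{document}

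\title{The ZX-calculus as a Complete Language for Single-qubit Fibonacci Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the ZX-calculus, the single-qubit gates of the Fibonacci model are chains of spiders whose Z-phases are multiples of $\pi/10$ and whose X-phases are integer combinations of $\pi$ and $\theta=2\arccos(\phi^{-1})$, where $\phi$ is the golden ratio. Ahmadi and Kissinger found an exact P-rule for these chains and asked which other rules are needed. We answer this question for all such chains. Spider fusion, the $\pi$-rule, the Fibonacci P-rule and three new rules, of orders $2$, $3$ and $5$, form a complete calculus. The P-rule is not enough, even with every other Euler decomposition that exists among the chains. We also determine which gates the chains represent. In particular, Fibonacci braids together with the $S$ gate generate the full unitary group of the form $|u|^2+\phi^{-1}|v|^2$ over $\ZZ[e^{i\pi/10}]$, up to phases. Both results follow from an explicit presentation of this group, which is a cocompact lattice acting on a product of two hyperbolic planes. We obtain the presentation by identifying a quotient of that product with a blow-up of the weighted projective plane $\PP(1,3,5)$. As a consequence, every true equation between chains has a derivation of quadratic length, and this is optimal.
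\end{abstract}

\keywords{topological quantum computation, ZX-calculus, Fibonacci anyon, completeness, exact synthesis}
\maketitle

\section{Introduction}

A quantum computer is useful only if its gates can be trusted, and topological quantum computation seeks that trust in the hardware. Data are stored in the fusion spaces of anyons, gates are braids, and a small deformation of a braid leaves the gate unchanged~\cite{kitaev}. Fibonacci anyons give a universal model of this kind~\cite{flw}. Since their gates form a discrete set, simplifying a computation means working with the exact identities among them.

The ZX-calculus~\cite{cd} is designed for such identities. Ahmadi and Kissinger~\cite{ak} wrote the single-qubit Fibonacci gates as chains of Z and X spiders, and showed that the Yang-Baxter equation becomes an exact instance of the P-rule, which exchanges two Euler decompositions. They simplified chains using this rule, spider fusion and the $\pi$-rule. They also asked whether a complete calculus for the Fibonacci angles needs further rules, and if so which.

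Two questions arise already on one wire. Can every true equation between such chains be proved graphically? And which gates do the chains represent? For chains that come from braids, the answers follow from known results. The projective image of the braid group on three strands is a triangle group (see Funar and Kohno~\cite{fk}), so the P-rule suffices for braids. Kliuchnikov, Bocharov and Svore~\cite{kbs} described the same group by a condition over the ring $\ZZ[e^{i\pi/5}]$. However, braids account for a subgroup of infinite index. For example, the $S$ gate is needed to write the $F$-matrix as a chain, and it is not a braid.

Here, we answer both questions for all chains. We give three new rules and prove that they complete the calculus (Theorem~\ref{thm:complete}). We show that the ring description of~\cite{kbs} extends to $\ZZ[e^{i\pi/10}]$ when $S$ is added (Theorem~\ref{thm:exact}). We also prove that new rules are unavoidable (Theorem~\ref{thm:necessary}). One of ours cannot be derived from the rules of~\cite{ak} even by passing through diagrams with many wires.

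Other completeness theorems do not give these statements. Vilmart's axiomatisation~\cite{vilmart}, recently made minimal~\cite{sv}, uses all real angles. The normal forms of Jeandel, Perdrix and Vilmart~\cite{jpv} use the angle $\pi/4$ and diagrams with many wires. Closest in form is Backens' theorem for single-qubit Clifford+T chains~\cite{backens}. That group, like the other Clifford-cyclotomic groups, is an amalgam of finite groups and so acts on a tree~\cite{rs,fgkm}. For the angle $\pi/10$, the Clifford-cyclotomic group has infinite index in the unitary group over its ring~\cite{ingalls}. Our group behaves differently: it fills its unitary group, and it is a lattice of rank two.

The proof therefore uses complex surfaces. The braids sweep out a rational curve on the quotient of a product of two discs. The $S$ gate makes this curve cross itself, and the crossing makes its self-intersection positive. The idea that such a curve controls the fundamental group is due to Nori~\cite{nori}. Recognising the surface from its curves follows Hirzebruch's approach to Hilbert modular surfaces~\cite{hirzebruch}.

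\subsection{Topological Quantum Computation}

Let $\phi=(1+\sqrt5)/2$, $\tau=\phi^{-1}$ and $\omega=e^{i\pi/10}$, so that $\tau^2+\tau=1$ and $\tau=\omega^4+\omega^{-4}$. We compare gates up to a global phase throughout. Three Fibonacci anyons with non-trivial total charge encode a qubit, and the two exchanges act as $R_1$ and $R_2=FR_1F$, where
\begin{equation}
F=\begin{pmatrix}\tau&\sqrt\tau\\ \sqrt\tau&-\tau\end{pmatrix},\qquad
R_1=g^2,\qquad g=\begin{pmatrix}1&0\\0&\omega^7\end{pmatrix}.
\end{equation}
One has $F=R_1R_2R_1$, so the braids generate $\Delta=\langle F,g^2\rangle$. Since $S=\mathrm{diag}(1,i)=g^{-5}$, the braids and $S$ together generate $\langle F,g\rangle$.

\begin{definition}
A unitary is \textbf{exact} if it has the form
\begin{equation}\label{eq:exact}
\begin{pmatrix}u&\bar v\sqrt\tau\,\omega^k\\ v\sqrt\tau&-\bar u\,\omega^k\end{pmatrix},
\qquad u,v\in\ZZ[\omega],\quad k\in\ZZ,\quad |u|^2+\tau|v|^2=1.
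\end{equation}
We write $\Gamma$ for the group of exact unitaries modulo phases.
\end{definition}

This is the definition of~\cite{kbs} with a twentieth root of unity in place of a tenth. An element of $\ZZ[\omega]$ of modulus one is a power of $\omega$. Hence conjugation by $\mathrm{diag}(1,\sqrt\tau)$ identifies the exact unitaries with all matrices over $\ZZ[\omega]$ that preserve $|x_0|^2+\tau|x_1|^2$, and they do form a group. It contains $F$ and $g$. The determinant modulo $\langle\omega^2\rangle$ gives a character $\sgn:\Gamma\to\{\pm1\}$, with $\sgn F=1$ and $\sgn g=-1$.

\section{The ZX-calculus on One Wire}

A Z spider (green) with one input, one output and phase $\alpha$ denotes $Z(\alpha)=\mathrm{diag}(1,e^{i\alpha})$. An X spider (red) denotes $X(\beta)=HZ(\beta)H$, where $H$ is the Hadamard matrix. We draw spiders in the order in which the matrices are written. Put $\theta=2\arccos\tau$. The number $\tau$ has the conjugate $-\phi<-1$, so $\theta/\pi$ is irrational.

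\begin{definition}
A \textbf{Fibonacci chain} is a word in the spiders $Z(\alpha)$ with $\alpha\in\frac{\pi}{10}\ZZ$ and $X(\beta)$ with $\beta\in\theta\ZZ+\pi\ZZ$. Phases are taken modulo $2\pi$.
\end{definition}

Every single-qubit Fibonacci calculation in~\cite{ak} takes place among these chains, because $F=Z(\frac\pi2)X(\theta)Z(\frac\pi2)$ and $g=Z(\frac{7\pi}{10})$. The rules used there are fusion, the $\pi$-rule and the Fibonacci P-rule:
\begin{gather}
Z(\alpha)Z(\alpha')=Z(\alpha+\alpha'),\qquad X(\beta)X(\beta')=X(\beta+\beta'),\qquad Z(0)=X(0)=\wire\,,\tag{f}\\
X(\pi)Z(\alpha)=Z(-\alpha)X(\pi),\qquad Z(\pi)X(\beta)=X(-\beta)Z(\pi),\tag{$\pi$}\\
\xs{\theta}\zs{\frac{2\pi}{5}}\xs{\theta}\;=\;\zs{\frac{3\pi}{5}}\xs{\theta}\zs{\frac{3\pi}{5}}\,.\tag{P}
\end{gather}

\begin{definition}(Torsion rules) With an exponent denoting repetition along the wire, the new rules are
\begin{gather}
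\Bigl(\xs{\theta}\zs{\frac{-7\pi}{10}}\xs{\theta}\zs{\frac{\pi}{5}}\xs{\theta}\zs{\frac{3\pi}{10}}\Bigr)^2=\wire\,,\tag{T2}\\
\Bigl(\xs{\theta}\zs{\frac{3\pi}{10}}\xs{\theta}\zs{\frac{7\pi}{10}}\Bigr)^3=\wire\,,\tag{T3}\\
\Bigl(\xs{\theta}\zs{\frac{-7\pi}{10}}\xs{\theta}\zs{\frac{3\pi}{10}}\Bigr)^5=\wire\,.\tag{T5}
\end{gather}
\end{definition}

\begin{lemma}\label{lem:sound}
The torsion rules are sound. The three bracketed gates have orders exactly $2$, $3$ and $5$.
\end{lemma}
\begin{proof}
Normalise to determinant one, so that $X=X(\theta)$ has diagonal entries $\tau$ and off-diagonal entries $-i\sqrt\tau$. With $\sigma=(\alpha+\beta+\gamma)/2$,
\begin{align*}
\tfrac12\tr XZ(\alpha)XZ(\beta)&=\tau^2\cos\tfrac{\alpha+\beta}{2}-\tau\cos\tfrac{\alpha-\beta}{2},\\
\tfrac12\tr XZ(\alpha)XZ(\beta)XZ(\gamma)&=\tau^3\cos\sigma-\tau^2\bigl(\cos(\sigma-\alpha)+\cos(\sigma-\beta)+\cos(\sigma-\gamma)\bigr).
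\end{align*}
For (T2) we get $\tau^2(\tau\cos\frac\pi{10}-\cos\frac{3\pi}{10})=0$. For (T3) we get $-\tau\cos\frac\pi5=-\frac12$, and for (T5) we get $\tau^2\cos\frac\pi5=\cos\frac{2\pi}5$.
\end{proof}

\section{The Relationship Between Chains and Lattices}

We can now state the main results.

\begin{theorem}(\textbf{Completeness})\label{thm:complete}
Two Fibonacci chains denote the same gate if and only if one can be rewritten into the other, through Fibonacci chains, using \textup{(f), ($\pi$), (P), (T2), (T3)} and \textup{(T5)}.
\end{theorem}

\begin{theorem}(\textbf{Exact synthesis})\label{thm:exact}
Fibonacci braids and $S$ generate $\Gamma$. The gates denoted by Fibonacci chains are precisely those in $\Gamma\cup\Gamma X(\pi)$.
\end{theorem}

Both follow from a presentation of $\Gamma$. Define the words
\[
W_2=Fg^9Fg^{-4}Fg^{-1},\quad W_2'=Fg^{-1}Fg^{-4}Fg^{9},\quad W_3=Fg^{11}Fg^{-1},\quad W_5=Fg^9Fg^{-1}.
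\]

\begin{theorem}(\textbf{Presentation})\label{thm:pres}
$\Gamma=\langle F,g\mid F^2,\ g^{20},\ (Fg^2)^3,\ W_2^2,\ (W_2')^2,\ W_3^3,\ W_5^5\rangle$.
\end{theorem}

The proof needs several lemmas. We first translate the rules into group presentations. We then describe a surface whose orbifold fundamental group contains $\Gamma$ with index two, and finally compute that fundamental group.

\subsection{The Group of Chains}

For $T\subseteq\{2,3,5\}$, let $\cP_T$ be the abstract group generated by $F$ and $g$ with relators $F^2$, $g^{20}$, $(Fg^2)^3$ and $W_m^m$ for $m\in T$. We add $(W_2')^2$ when $2\in T$. Consider the substitutions $\iota:g\mapsto g^{-1}$ and $\nu:g\mapsto g^{11}$, both fixing $F$. Modulo $F^2=g^{20}=1$, and up to conjugation and inversion, each of them preserves $Fg^2$, $W_3$ and $W_5$, and exchanges $W_2$ with $W_2'$. So they are involutive automorphisms of $\cP_T$.

\begin{lemma}\label{lem:chains}
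Chains modulo \textup{(f), ($\pi$), (P)} and the rules \textup{(T$m$)} for $m\in T$ form the group $\cP_T\rtimes_\iota\langle J\rangle$, where $J=X(\pi)Z(\pi)$ has order two.
\end{lemma}
\begin{proof}
We have $Z(k\pi/10)=g^{3k}$ and $X(\theta)=g^5Fg^5$. In the generators $F,g,J$, the rules (f) and ($\pi$) amount to $g^{20}=F^2=J^2=1$, $JgJ=g^{-1}$ and $JFJ=F$. Rule (P) reads $Fg^2F=g^{-2}Fg^{-2}$. In a cyclic word, each factor $X(\theta)Z(k\pi/10)$ may be replaced by $Fg^{3k+10}$. Thus (T$m$) reads $W_m^m=1$, and conjugating $W_2^2=1$ by $J$ gives $(W_2')^2=1$.
\end{proof}

It will be more convenient to work in $\tP_T=\cP_T\rtimes_\nu\langle s\rangle$, where $s^2=1$. In this group put
\[
r=sF,\qquad r_k=g^krg^{-k},\qquad \ell=sg^5 .
\]
These are involutions, $s$ and $\ell$ commute with $g^2$, and $sr_ks=r_{11k}$. The relation $(Fg^2)^3=1$ becomes $(rg^2)^3=s$, that is,
\begin{equation}\label{eq:h}
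r_0r_2r_4=r_2r_4r_6=h,\qquad h=sg^{-6}.
\end{equation}
Substituting $r=sF$, and using $rg^2r=sg^{-2}rg^{-2}$ for the last identity, gives
\begin{equation}\label{eq:words}
r_0r_1=W_3,\qquad (r_1g^{-1})^2=gW_5g^{-1},\qquad r_1r_2r_4r_2=gW_2g^{-1}.
\end{equation}

The next group is the one that the geometry will produce.

\begin{definition}\label{def:G}
Let $G$ be generated by involutions $a,b,c,p$. Write $\delta=apb$, $\Pi=c\delta$, $d=bcb$ and $\ell=dpd$. The remaining relations of $G$ are
\begin{gather}
(ac)^2=(cp)^2=(bc)^3=1,\label{eq:G1}\\
b=\delta^2a\delta^{-2},\qquad p=\delta^2apa\,\delta^{-2},\label{eq:G2}\\
(\Pi^5\ell)^2=1.\label{eq:G3}
\end{gather}
\end{definition}

\begin{lemma}\label{lem:tietze}
There is an isomorphism $G\cong\tP_{\{2,3\}}$ given by
\begin{equation}\label{eq:abcp}
a=r_2r_4r_2,\qquad b=r_2r_1r_2,\qquad c=r_1,\qquad p=r_2\,(sg^5)\,r_2 .
\end{equation}
It sends $\delta^2$ to $gW_5g^{-1}$. Hence $G/\langle\!\langle\delta^{10}\rangle\!\rangle\cong\tP_{\{2,3,5\}}$.
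\end{lemma}
\begin{proof}
We first check the relations of $G$ in $\tP_{\{2,3\}}$. By~\eqref{eq:words}, $(r_1r_2)^3=1$ and $(ac)^2=1$. So $b=r_1r_2r_1$, $(bc)^3=1$, $d=r_2$ and $dpd=sg^5$, and the two meanings of $\ell$ agree. By~\eqref{eq:h}, $r_2r_4\ell=r_0g^{-1}$, and therefore
\[
\Pi=r_1r_2r_4\ell\, r_1r_2=r_1r_0g^{-1}r_1r_2=g^{-1},\qquad \delta=r_1g^{-1},\qquad\delta^2=r_1r_0g^{-2}.
\]
This gives~\eqref{eq:G3} and the image of $\delta^2$. The relation $(ac)^2=1$ says that $b$ commutes with $r_4=r_2hr_6$. Hence
\[
b=r_6h^{-1}(r_2br_2)hr_6=r_6h^{-1}r_1hr_6=r_6r_{17}r_6=\ell\,(r_1r_2r_1)\,\ell=\ell b\ell,
\]
which is equivalent to $(cp)^2=1$. Finally, $\delta^2a\delta^{-2}=r_1r_2r_1=b$ and $\delta^2apa\delta^{-2}=r_1r_2\ell r_2r_1=cpc=p$.

Conversely, in $G$ define $g=\Pi^{-1}$, $r_k=g^{k-1}cg^{1-k}$, $r=r_0$, $s=g^5\ell$ and $F=sr$. Then $\delta^2=r_1r_0g^{-2}$ again. By~\eqref{eq:G1}, $r_2=\delta^{-1}c\delta=d$, so $(r_1r_2)^3=1$, $b=r_1r_2r_1=r_2r_1r_2$ and $p=r_2\ell r_2$. The first relation in~\eqref{eq:G2} gives $g^{-2}ag^2=r_0r_2r_0$, so $a=r_2r_4r_2$. The second gives $g^{-2}apa\,g^2=r_0pr_0$, which now says that $\ell$ commutes with $g^2$. Together with~\eqref{eq:G3} this yields $\ell g\ell=g^{-9}$, and squaring yields $g^{20}=1$. It follows that $s^2=1$, $sgs=g^{11}$ and $\ell=sg^5$.

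The equation $capb=g^{-1}$ now rearranges to $(rg^2)^3=s$. Thus $s$ commutes with $rg^2$ and with $g^2$, hence with $r$, and $F^2=(Fg^2)^3=1$. So~\eqref{eq:words} holds and gives $W_3^3=W_2^2=1$. We have defined a homomorphism $\tP_{\{2,3\}}\to G$, and the formulas above show that the two maps are mutually inverse.
\end{proof}

For later use, note that~\eqref{eq:G2} and $p=a\delta b$ give $p=a\delta^3a\delta^{-2}=\delta^5a\delta^{-2}a\delta^{-2}$. Therefore
\begin{equation}\label{eq:central}
a\delta^5=\delta^5a,\qquad (a\delta^3)^2=p\,\delta^5 .
\end{equation}

\subsection{The Action on Two Discs}

The Galois automorphisms $\omega\mapsto\omega^3$ and $\omega\mapsto-\omega^3$ both send $\tau$ to $-\phi$. Each turns a matrix preserving $|x_0|^2+\tau|x_1|^2$ into one preserving $|x_0|^2-\phi|x_1|^2$, and so gives a faithful action of $\Gamma$ on the hyperbolic disc $\DD=\{z=x_1/x_0:\phi|z|^2<1\}$. We let $\Gamma$ act on $\DD^2$ through the pair. Then $F$ acts in the same way on both factors, and
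\[
g(z,w)=(\omega z,-\omega w).
\]
The swap $s(z,w)=(w,z)$ normalises $\Gamma$ and acts on matrix entries by $\omega\mapsto-\omega$. In particular $sFs=F$ and $sgs=g^{11}$. Put $\tG=\Gamma\rtimes\langle s\rangle$, and extend $\sgn$ by $\sgn s=1$. By soundness of the rules there is a homomorphism $\tP_{\{2,3,5\}}\to\tG$. We use the same letters for elements and their images.

\begin{lemma}\label{lem:volume}
The group $\tG$ is a cocompact lattice acting on $\DD^2$, with orbifold Euler characteristic $\chi(\tG)=1/12$.
\end{lemma}
\begin{proof}
Let $\mathsf k=\QQ(\omega+\bar\omega)$, a totally real quartic field. The kernel of $\sgn$ in $\Gamma$ is $\mathcal O^1/\{\pm1\}$, where $\mathcal O^1$ is the group of norm one elements of the quaternion order $\mathcal O=\ZZ[\omega]\oplus\ZZ[\omega]j$ over $\mathsf k$, with $j^2=-\tau$ and $jx=\bar xj$. The reduced discriminant $(\omega-\bar\omega)^2\tau$ is a unit. So $\mathcal O$ is maximal and the algebra is unramified at every finite prime. It is split at exactly the two real places used above.

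For such an order over a totally real field of degree $n>2$, the group $\mathcal O^1/\{\pm1\}$ is a cocompact lattice on $\DD^2$ with Euler characteristic $2^{3-n}\zeta_{\mathsf k}(-1)$. This is Shimizu's formula~\cite{shimizu,voight}.

Here $\zeta_{\mathsf k}(-1)$ is a product of four Dirichlet $L$-values. The trivial character contributes $-\frac1{12}$. An even character $\psi$ of conductor $f>1$ contributes $-\frac1{2f}\sum_{m=1}^f\psi(m)m^2$. This is $-\frac25$ for $f=5$, and $-4\mp2i$ for the two characters with $f=20$ and $\psi(3)=\pm i$. Thus $\zeta_{\mathsf k}(-1)=\frac23$. The subgroup has Euler characteristic $\frac13$ and index four in $\tG$.
\end{proof}

A non-trivial element of $\Gamma$ fixes at most one point. An element of $\tG\setminus\Gamma$ has the form $(z,w)\mapsto(\alpha(w),\beta(z))$ for isometries $\alpha,\beta$ of $\DD$. If it is an involution, it fixes the graph $w=\beta(z)$. We then call it a \emph{reflection} and call the graph its \emph{mirror}. Otherwise it fixes at most one point. The stabiliser of a mirror $M$ is the product of the group generated by its reflection and a cocompact Fuchsian group $\Gamma_M\subset\Gamma$. Distinct mirrors meet transversally, in at most one point.

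Let $Y=\tG\backslash\DD^2$. This is a normal projective surface with quotient singularities. A \emph{branch curve} $B\subset Y$ is the image of a mirror $M$, and we write $\ar(B)=-\chi(\Gamma_M)$. Let $K$ be the canonical class of $Y$ plus half the sum of the branch curves.

\begin{lemma}\label{lem:intersect}
The class $K$ is ample and $K^2=1/6$. For a branch curve $B$,
\begin{equation}\label{eq:self}
K\cdot B=2\ar(B),\qquad B^2=-2\ar(B)+4\sum_P\frac{n_P(n_P-1)}{|\tG_P|}.
\end{equation}
Here $P$ runs over the $\tG$-orbits in $\DD^2$, and $n_P$ is the number of mirrors over $B$ that pass through $P$.
\end{lemma}
\begin{proof}
Choose a torsion-free subgroup $\Lambda\subset\Gamma$ that is normal in $\tG$ and of finite index $N$. The pullback of $K$ to the smooth surface $\Lambda\backslash\DD^2$ is its canonical class $\widehat K$, which is ample. The cotangent bundle is a sum of two line bundles of square zero, so $\widehat K^2=2\chi(\Lambda)=N/6$.

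The pullback of $B$ is $2\widehat B$, where $\widehat B$ is reduced and its normalisation has Euler number $e=-N\ar(B)/2$. The normal bundle of the graph of an isometry is isomorphic to its tangent bundle. Hence $\widehat K\cdot\widehat B=-2e$, and $\widehat B^2$ is $e$ plus the number of ordered pairs of branches at the crossings of $\widehat B$. Dividing by $N$ gives~\eqref{eq:self}.
\end{proof}

\begin{lemma}\label{lem:triangle}
Let $x,y$ be rotations of $\DD$, with $x$ of order two. If $y$ has angle $2\pi/10$ and $(xy)^3=1$, they generate the $(2,3,10)$ triangle group. If $y$ has order five and $(xy)^4=1$, they generate the $(2,4,5)$ triangle group. These groups have Euler characteristics $-1/15$ and $-1/20$, and neither lies in a larger Fuchsian group.
\end{lemma}
\begin{proof}
The two centres differ, since otherwise $xy$ would have order $5$ or $10$. Write $x$ and $y$ as products of two line reflections, sharing the line through their centres. As $xy$ has finite order, the three lines bound a right-angled triangle. Its acute angles are $\pi/10$ and $\pi/3$ in the first case. In the second case they are $\pi/5$ and $\pi/4$, because the angle sum excludes $2\pi/5$. Poincar\'e's theorem identifies the group.

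A larger Fuchsian group would have $-\chi=1/(15k)$ or $1/(20k)$ with $k\ge2$. But the only value of $-\chi$ below $1/24$ is $1/42$~\cite{beardon}.
\end{proof}

\subsection{The Quotient Surface}

Let $D$ be the diagonal of $\DD^2$, which is the mirror of $s$, and let $O=(0,0)$. Let $C$, $Q$ and $L$ be the branch curves of the reflections $s$, $r=sF$ and $\ell=sg^5$. As usual, $\frac1n(i,j)$ denotes the quotient of $\CC^2$ by the $n$th roots of unity acting with weights $i$ and $j$. The minimal resolutions of $\frac12(1,1)$, $\frac13(1,2)$ and $\frac15(1,2)\cong\frac15(3,1)$ are chains of rational curves with self-intersections $(-2)$, $(-2,-2)$ and $(-3,-2)$.

\begin{lemma}\label{lem:C}
The following statements hold.
\begin{enumerate}
\item $\Gamma_D=\Delta$ is the $(2,3,10)$ triangle group. The other mirrors over $C$ that meet $D$ are the $\gamma gD$ with $\gamma\in\Delta$.
\item $C^2=1/15$ and $K\cdot C=2/15$.
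\item $C$ is a sphere. Its points have stabilisers of order $2$, except for three points with orders $4$, $6$ and $40$. These are respectively a smooth point of $Y$, a point $\frac13(1,2)$ and a point $\frac15(3,1)$. At each of them $C$ is a coordinate axis.
\item The curves $C,Q,L$ are distinct, and no other branch curve meets $C$. The curve $Q$ meets $C$ only at the first special point, with $Q\cdot C=1$, and $L\cdot C=2/5$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $\Delta$ preserves $D$, so Lemma~\ref{lem:triangle} gives $\Gamma_D=\Delta$ and $K\cdot C=2/15$. An exact unitary that fixes $O$ has $v=0$. Hence $\tG_O=\langle g,s\rangle$, of order $40$. Its reflections are the $sg^{5k}$, with mirrors $w=\pm z$ and $w=\pm iz$, and $g$ exchanges the two mirrors in each pair.

The crossing of $D$ and $gD$ contributes $1/5$ to~\eqref{eq:self}, so $C^2\ge1/15$. A further mirror over $C$ through $O$ would add at least $1/5$. So would a crossing in any other orbit, because $|\tG_P|\le20n_P$ by the orbit-stabiliser theorem. But the Hodge index theorem gives
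\[
C^2\le (K\cdot C)^2/K^2=8/75<1/15+1/5 .
\]
So there are no further crossings, which proves (1) and (2).

It follows that a point $P\in D$ outside $\Delta O$ has stabiliser $\Delta_P\times\langle s\rangle$. Centre both discs at $P$, and put $\xi=z+w$ and $\eta=z-w$. Then $s$ negates $\eta$, and $\Delta_P$ acts by scalars. When $|\Delta_P|=2$, the quotient is smooth with coordinates $\xi^2,\eta^2$, whose axes are $Q$ and $C$. When $|\Delta_P|=3$, the coordinates $\xi,\eta^2$ exhibit a point $\frac13(1,2)$, and $s$ is the only reflection.

At $O$, the quotient by the four reflections has coordinates $m=zw$ and $n=(z^2-w^2)^2$. The element $g$ multiplies them by $\omega^{12}$ and $\omega^4$, giving $\frac15(3,1)$. The curves $C$ and $L$ are $n=0$ and $n+4m^2=0$, with local intersection number $2/5$. Finally, $Q\ne C$ by (1), and $L$ differs from both because $\sgn\ell=-1$ while $\sgn s=\sgn r=1$.
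\end{proof}

There is one more branch curve, and the rule (T5) locates it. The element $\delta=apb$ lies outside $\Gamma$, and $\delta^2$ has order five by Lemmas~\ref{lem:sound} and~\ref{lem:tietze}. So $\rho=\delta^5$ is a reflection. Let $E$ be its branch curve.

\begin{lemma}\label{lem:E}
The curve $E$ is the only curve on $Y$ that is disjoint from $C$, and $E^2=-1/10$. It is a sphere. Its points have stabilisers of order $2$, except for three points with orders $4$, $8$ and $10$. These are respectively a smooth point of $Y$, a point $\frac12(1,1)$ and a point $\frac15(1,2)$, with $E$ as a coordinate axis. At the first two points the other axis is also a branch curve, and at the second it is $L$. No other branches meet $E$.
\end{lemma}
\begin{proof}
By~\eqref{eq:central}, the elements $x=a\rho$ and $y=\delta^{-2}$ of $\Gamma$ commute with $\rho$ and satisfy $x^2=1$ and $(xy)^2=p\rho$. So $(xy)^4=1$, and $x\neq1$ because $y$ has order five. By Lemma~\ref{lem:triangle}, the mirror of $\rho$ has the $(2,4,5)$ triangle group as its stabiliser in $\Gamma$. Thus $E\ne C$, $K\cdot E=1/10$ and $E^2\ge-1/10$.

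The class $N=2C-K$ satisfies $N\cdot C=0$ and $N^2=-1/10$. Put $t=E\cdot C$. The intersection form is negative definite on the orthogonal complement of $C$. The Cauchy--Schwarz inequality for $N$ and $E-15tC$ therefore gives
\[
\bigl(2t-\tfrac1{10}\bigr)^2\le\tfrac1{10}\bigl(15t^2-E^2\bigr)\le\tfrac1{10}\bigl(15t^2+\tfrac1{10}\bigr),
\]
so $t\le4/25$. By Lemma~\ref{lem:C}(4), $t=0$. Equality then holds throughout, so $E^2=-1/10$ and $E$ is numerically equivalent to $N$. Any other curve $B$ disjoint from $C$ would have $K\cdot B=-E\cdot B\le0$, contradicting ampleness.

By~\eqref{eq:self}, no two mirrors over $E$ meet. So the stabiliser of a point on the mirror is $\langle\rho\rangle$ times a group of scalars of order $1$, $2$, $4$ or $5$. The local description follows in coordinates $\xi,\eta$ as in Lemma~\ref{lem:C}. The second reflection at the fixed point of $xy$ is $(xy)^2\rho=p$, which is conjugate to $\ell$.
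\end{proof}

In particular, $C,Q,L,E$ are all the branch curves.

\begin{lemma}\label{lem:model}
There is a birational morphism $Y\to\PP(1,3,5)$ that contracts $E$ to a point of the affine chart $\CC^2$ and is an isomorphism elsewhere. It sends $C$ to the line at infinity. At the image of $E$, the curve $Q$ has a cusp of type $A_4$, while $L$ is smooth and meets $Q$ with multiplicity five.
\end{lemma}
\begin{proof}
Pass to the minimal resolution of $Y$. The strict transform of $C$ has self-intersection $\frac1{15}-\frac23-\frac25$ if it meets the $(-3)$-curve, and $\frac1{15}-\frac23-\frac35$ otherwise. Only the first value is an integer. So the preimage of $C$ is a chain of smooth rational curves with self-intersections
\[
(-2,\,-2,\,-1,\,-3,\,-2).
\]
Contract its third, second and first members, in this order. What remains is a curve $V$ with $V^2=0$, meeting once a curve $\Sigma$ with $\Sigma^2=-2$. A smooth rational curve of square zero is a fibre of a ruling~\cite[Sec.~V.4]{bhpv}, and $\Sigma$ is a section. Contracting the fibre components that miss $\Sigma$ gives the Hirzebruch surface $\mathbb F_2$.

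The complement of $V\cup\Sigma$ in $\mathbb F_2$ is an affine plane with coordinates $(x,\hat y)$, and $(1/x,\hat y/x^2)$ are coordinates along $V\setminus\Sigma$. Adding a multiple of $x^2$ to $\hat y$, we may assume that our three curves were contracted to the origin of this second chart. The three blow-ups that restore them are then toric. The pole orders of $(x,\hat y)$ along the new curves are $(1,1)$, $(2,3)$ and $(3,5)$, and the last curve is $C$. Contracting the other four members of the chain gives $\PP(1,3,5)$. All exceptional curves of the resolution have been contracted, so the map descends to $Y$. The curves it contracts are those disjoint from $C$. By Lemma~\ref{lem:E} and Zariski's main theorem, it is an isomorphism away from $E$.

In the same way, the strict transform of $E$ has self-intersection $-\frac1{10}-\frac12-\frac25=-1$, and the preimage of $E$ is a chain $(-2,-1,-3,-2)$. This chain is the result of four blow-ups over a smooth point, namely those that resolve an $A_4$ cusp. By Lemma~\ref{lem:E}, one branch crosses the $(-1)$-curve transversally, and $L$ crosses the adjacent $(-2)$-curve transversally. Their multiplicities at the four centres are $(2,2,1,1)$ and $(1,1,1,0)$. So the first is an $A_4$ cusp, the second is smooth, and they meet with multiplicity five.

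The image of $L$ is irreducible of weighted degree $15\,L\cdot C=6$. It is therefore the graph $\hat y=q(x)$ of a polynomial of degree two. Hence $L$ is smooth in $\CC^2$, and the cusp belongs to $Q$.
\end{proof}

From now on, $Q$ and $L$ also denote their images in $\CC^2$.

\begin{lemma}\label{lem:curves}
There are coordinates $(x,y)$ on $\CC^2$ in which $E$ is contracted to the origin, $L$ is the line $y=0$, and $Q$ is the curve
\begin{equation}\label{eq:Q}
x=t^2(5-t),\qquad y=t^5(4-t),\qquad t\in\CC .
\end{equation}
The other singularities of $Q$ are one ordinary cusp and one node. The functions $x$ and $\hat y=y+x^2$ are coordinates of weights $3$ and $5$ on $\PP(1,3,5)$.
\end{lemma}
\begin{proof}
Translate $x$ and put $y=\hat y-q(x)$, so that $E$ maps to the origin. The curve $Q$ has weighted degree $15$ and misses the singular points at infinity. So its equation is $\hat y^3+\kappa x^5$ plus terms of lower weight, with $\kappa\ne0$. The restriction of this equation to $L$ has degree six. Thus $Q$ meets $L$ at exactly one point besides the origin, and does so transversally.

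The discriminant of the equation with respect to $\hat y$ has degree ten in $x$. A point $P\in Q$ contributes $\mu_P+I_P-1$ to it, where $\mu_P$ is the Milnor number and $I_P$ is the intersection number with the vertical line~\cite{wall}. Projecting to the $x$-axis gives the Euler number
\[
e(Q)=3-\sum_P(I_P-1)=-7+\sum_P\mu_P .
\]

The set $U=Y\setminus(C\cup E)\cong\CC^2\setminus\{0\}$ is smooth. By the Chevalley--Shephard--Todd theorem, the stabilisers over $U$ are generated by reflections. In centred coordinates these all have the form $(z,w)\mapsto(\lambda w,\lambda^{-1}z)$. So each non-trivial stabiliser is dihedral of some order $2m$, and the branch curve there has a point of type $A_{m-1}$, with $\mu=m-1$.

In the following sums, $m\ge2$ runs over the singular points of $Q$ in $U$. The origin has $\mu=4$, and $L\setminus\{0\}$ has Euler number zero. Hence $(Q\cup L)\cap U$ has Euler number $-5+\sum(m-1)$. We compute $\chi(\tG)$ by weighting each point of $Y$ by the inverse order of its stabiliser. The three pieces contribute
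\begin{align*}
C:&\quad -\tfrac12+\tfrac14+\tfrac16+\tfrac1{40}=-\tfrac7{120},\\
E:&\quad -\tfrac12+\tfrac14+\tfrac18+\tfrac1{10}=-\tfrac1{40},\\
U:&\quad -\tfrac12\Bigl(-5+\sum(m-1)\Bigr)-\tfrac14-\sum\Bigl(\tfrac12-\tfrac1{2m}\Bigr)=\tfrac94-\sum\frac{m^2-1}{2m},
\end{align*}
where the term $-\frac14$ comes from the crossing of $Q$ and $L$. The total is $1/12$, so
\[
\sum\frac{m^2-1}{2m}=\frac{25}{12}.
\]
The summands are $\frac34$, $\frac43$, $\frac{15}8$ for $m=2,3,4$, and they exceed $\frac{25}{12}$ for $m\ge5$. The only solution is $\frac34+\frac43$, which means one node and one ordinary cusp.

Now $e(Q)=0$, so the normalisation of $Q$ has Euler number one and is an affine line. On it $x$, $\hat y$ and $y$ are polynomials of degrees $3$, $5$ and $6$ in a parameter $t$. Place $t=0$ over the origin. There $y$ vanishes to order five and $x$ to order two. Up to scaling, $x=t^2(\lambda-t)$ and $y=t^5(\lambda'-t)$ with $\lambda\lambda'\neq0$. At the ordinary cusp both derivatives vanish, so $2\lambda/3=5\lambda'/6$. Rescaling $t$ gives~\eqref{eq:Q}. Since $\hat y$ has degree five in $t$, it is a multiple of $y+x^2=t^4(25-6t)$ plus an affine function of $x$. Such a change of $\hat y$ extends to an automorphism of $\PP(1,3,5)$.
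\end{proof}

\subsection{Braid Monodromy}

We can now read the group off the real picture of~\eqref{eq:Q}. A \emph{meridian} of a curve is the boundary of a small disc that crosses it transversally at a general point.

\begin{lemma}\label{lem:vk}
The quotient of $\pi_1(\CC^2\setminus(Q\cup L))$ by the squares of the meridians of $Q$, $L$ and $C$ is the group $G$ of Definition~\ref{def:G}. The element $\delta^5$ is a meridian of $E$.
\end{lemma}
\begin{proof}
The equation of $Q\cup L$ is monic of degree four in $y$. By the Zariski--van Kampen theorem~\cite{dimca}, the fundamental group is generated by four loops in a general fibre $x=\text{const}$. The relations say that these loops are unchanged by the braid traced by the punctures as $x$ circles each singular fibre.

We take the base point high above the punctures in the $y$-plane. To each puncture we assign the anticlockwise loop whose tail comes down to it vertically. From left to right, these loops multiply to the boundary loop $\Pi$. When two punctures exchange places, the one passing above keeps its loop. The other loop is conjugated so that the product is unchanged. We impose from the start that the four loops have square one.

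\emph{The singular fibres.} The critical values of $x(t)$ are $0$ and $500/27$. Between them there are three real parameters $t_1<0<t_2<10/3<t_3<5$, giving points $y_1,y_2,y_3$ with $y_1<0<y_2$. As $x$ increases, $y_3$ increases from $-3125$. It crosses $L$ at $x=16$ and meets $y_2$ at the ordinary cusp, where $x=500/27$. So it crosses $y_1$ at some $x\in(0,16)$, and that point is the node. By Lemma~\ref{lem:curves}, there are no other singular fibres.

For small $x>0$ the punctures are $y_3<y_1<0<y_2$. Call their loops $c,a,p,b$, so that $\Pi=c\delta$. We move along the real axis and avoid the singular fibres by small semicircles. The node gives $ac=ca$ and changes the list to $a,c,p,b$. The crossing gives $cp=pc$ and changes it to $a,p,c,b$. The cusp gives $cbc=bcb$. These are the relations~\eqref{eq:G1}.

Near $x=0$ we have $y_{1,2}\sim\mp4(x/5)^{5/2}$. So a clockwise circuit rotates the three inner punctures by five clockwise half-turns. One half-turn sends $(a,p,b)$ to $(apbpa,\,apa,\,a)$, and a full turn is conjugation by $\delta$. Invariance of $b$ and $p$ gives~\eqref{eq:G2}. Invariance of $a$ follows, since the product is preserved.

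\emph{The meridian of $E$.} By the resolution in Lemma~\ref{lem:model}, a meridian of $E$ is the loop $(\epsilon^2e^{2i\psi},\,i\epsilon^5e^{5i\psi})$, with $\epsilon$ small and $0\le\psi\le2\pi$. It lies on a torus that avoids $Q\cup L$. The circle of this torus with $x$ fixed is $\delta$. The circle with $y$ fixed bounds a disc that avoids $Q\cup L$. So the meridian is $\delta^5$.

\emph{The meridian of $C$.} Pass the ordinary cusp by an anticlockwise semicircle. The two nearby punctures rotate by $3\pi/2$. The lower one then carries the loop $b$, and the upper one carries $d=bcb$. For all larger real $x$, these two punctures remain non-real and complex conjugate, and $y_1$ remains negative. So the positive real $y$-axis meets no puncture. The loop around $y=0$ whose tail arrives along this axis passes under the upper puncture, and is therefore $dpd=\ell$.

For $x=R^3$ with $R$ large, the three points of $Q$ lie near $y=-x^2$. Thus $\Pi=\gamma\ell$, where $\gamma$ is the loop around these three points. In the coordinates $(x,\hat y)$, a meridian of $C$ is
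\[
(R^3e^{3i\psi},\,7iR^5e^{5i\psi}),
\]
up to orientation. It is the curve of class $(3,5)$ on the torus $|x|=R^3$, $|\hat y|=7R^5$. Over $|x|=R^3$, the curve $Q$ has $|\hat y|\sim6R^5$ and $L$ has $\hat y=x^2$. Hence the class $(0,1)$ on the torus is $\gamma$.

Along the curve of class $(1,2)$, the ratio $\hat y/x^2$ is a constant on the imaginary axis. We can increase its modulus indefinitely without meeting $Q\cup L$, and this deforms the curve into $\Pi^2$. Since $(3,5)=3(1,2)-(0,1)$, the meridian is $\Pi^6\gamma^{-1}=\Pi^6\ell\,\Pi^{-1}$. Its square is trivial exactly when~\eqref{eq:G3} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pres}]
The complement of the mirrors in $\DD^2$ is a Galois cover of $\CC^2\setminus(Q\cup L)$ with group $\tG$. Since $\DD^2$ is simply connected, the fundamental group of this cover is normally generated by the meridians of the mirrors. These map to squares of meridians of $C,Q,L,E$. Lemmas~\ref{lem:vk} and~\ref{lem:tietze} therefore give abstract isomorphisms
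\begin{equation}\label{eq:abstract}
\tG\cong G/\langle\!\langle\delta^{10}\rangle\!\rangle\cong\tP_{\{2,3,5\}} .
\end{equation}

We next show that $F,g,s$ generate $\tG$. Let $\mathcal C$ be the union of the mirrors over $C$. By local finiteness and cocompactness, there is $\epsilon>0$ such that distinct connected components of $\mathcal C$ have disjoint $\epsilon$-neighbourhoods. For large $R$, the fibre $x=R^3$ lies in the image of the $\epsilon$-neighbourhood of $\mathcal C$, because these fibres converge to the line at infinity.

The fundamental group of the punctured fibre maps onto $\tG$. So its preimage in $\DD^2$ is connected and $\tG$-invariant. It lies near a single component of $\mathcal C$, which must then be $\tG$-invariant. As $\tG$ is transitive on the mirrors in $\mathcal C$, we conclude that $\mathcal C$ is connected. By Lemma~\ref{lem:C}(1), the subgroup $\langle F,g,s\rangle$ is then transitive on these mirrors too. It also contains the stabiliser of $D$, so it equals $\tG$.

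Thus the natural map $\tP_{\{2,3,5\}}\to\tG$ is onto. By~\eqref{eq:abstract}, it is a surjection between isomorphic groups. The group $\tG$ is finitely generated and linear, so by Malcev's theorem every surjective endomorphism of it is injective~\cite{ls}. The natural map is therefore an isomorphism, and it restricts to $\cP_{\{2,3,5\}}\cong\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:complete} and~\ref{thm:exact}]
The gate $X(\pi)$ is not in $\Gamma$. Otherwise~\eqref{eq:exact} would have a solution with $u=0$, and a Galois conjugate of $\tau|v|^2=1$ would read $-\phi|v'|^2=1$. So $J\notin\Gamma$. By Lemma~\ref{lem:chains} and Theorem~\ref{thm:pres}, chains modulo the rules map bijectively onto $\Gamma\cup\Gamma X(\pi)$. Also, the braids and $S$ generate $\langle F,g\rangle=\Gamma$.
\end{proof}

\subsection{Single-qubit Relations}

We now check that the new rules carry new information. Call a Z-phase \emph{odd} if it is an odd multiple of $\pi/10$. By the \emph{standard rules} we mean those listed in~\cite{ak}: fusion, $\pi$-commutation, copy, colour change, the identity rules, the bialgebra rule and the Euler decompositions of $H$. We ignore the non-zero constant factors written in them.

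\begin{theorem}(\textbf{Necessity})\label{thm:necessary}
\begin{enumerate}
\item Rule \textup{(T3)} does not follow from the standard rules, \textup{(P), (T2)} and \textup{(T5)}, even using arbitrary ZX-diagrams with phases in $\frac{\pi}{10}\ZZ+\theta\ZZ$.
\item Rule \textup{(T5)} does not follow from the other rules of Theorem~\ref{thm:complete} by rewriting chains.
\item Every true equation between chains with at most three odd Z-phases in total follows from \textup{(f), ($\pi$)} and \textup{(P)}. In particular, the calculus remains incomplete if every instance of the general P-rule among Fibonacci chains is added in place of the torsion rules.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We reinterpret the phases, a standard device for proving incompleteness (see e.g.~\cite{swz}). The map $k\pi/10+m\theta\mapsto k\pi/2$ is a well-defined homomorphism modulo $2\pi$, and it fixes $\pi/2$. Applying it to every spider sends instances of the standard rules to instances of the same rules. It sends both sides of (P), (T2) and (T5) to the identity. But it sends the left side of (T3) to $Z(\pi)$.

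(2) By Lemmas~\ref{lem:chains} and~\ref{lem:tietze}, it suffices to show that $\delta^{10}\neq1$ in $G$. Use the cover from the proof of Theorem~\ref{thm:pres}, and kill only the meridians of the mirrors over $C$, $Q$ and $L$. This identifies the kernel of the resulting map $G\to\tG$ with the fundamental group of the complement in $\DD^2$ of the mirrors over $E$. By Lemma~\ref{lem:vk}, $\delta^{10}$ is a meridian of one such mirror $w=\beta(z)$. The function $w-\beta(z)$ does not vanish on the complement and has winding number $\pm1$ on this loop.

(3) By Lemma~\ref{lem:C}(1), every relation between $F$ and $g^2$ follows from (f), ($\pi$) and (P). Conjugating by $g^5$, the same holds for $\Delta'=\langle X(\theta),g^2\rangle=g^5\Delta g^{-5}$.

Write the equation as $W=1$. Remove all the $X(\pi)$ using ($\pi$) and (f), which is possible because $X(\pi)\notin\Gamma$. This creates no new odd phases. The character $\sgn$ shows that the number of odd phases is even, hence zero or two. If it is zero, $W$ is a relation in $\Delta'$.

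If it is two, $W$ is conjugate to $gAg^{-1}B$, where $A$ and $B$ are words in the generators of $\Delta'$. The element $B=gA^{-1}g^{-1}$ preserves both $g^5D$ and $g^6D$, so it fixes their intersection $O$. Since $\sgn B=1$, we get $B=g^{2k}$ and $A=g^{-2k}$ for some $k$. These are relations in $\Delta'$, and they imply $W=1$. Finally, an instance of the P-rule contains only three Z spiders.
\end{proof}

The geometry also measures the cost of rewriting. For this purpose, write chains in the finite alphabet consisting of $Z(k\pi/10)$, $X(\pm\theta)$ and $X(\pi)$.

\begin{corollary}
Every true equation between chains of total length $n$ has a derivation with $O(n^2)$ steps. No finite set of sound equations over this alphabet achieves $o(n^2)$. Moreover, the shortest chain for the exact unitary~\eqref{eq:exact} has length $O(1+\log\|u\|)$ and $\Omega(\log\|u\|)$, where $\|u\|$ is the largest modulus of a Galois conjugate of $u$.
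\end{corollary}
\begin{proof}
We use three standard facts from~\cite{bh}. A group acting properly and cocompactly on a CAT(0) space has at most quadratic Dehn function. A finitely presented group with subquadratic Dehn function is hyperbolic. The word metric of such a group is quasi-isometric to the space on which it acts.

The group of chains contains $\Gamma$ with index two, and $\DD^2$ is a CAT(0) space that contains flat planes. This proves the first two claims. For the last, the gate moves the centre of each disc by $2\operatorname{arcosh}|u'|$, where $u'$ is the corresponding conjugate of $u$. The other conjugates of $u$ have one of these moduli, or modulus at most one.
\end{proof}

By contrast, the group $\Delta$ of braids is hyperbolic, so equations between braids need only $O(n)$ steps.

\section{Conclusion and Future Work}

We have given a complete set of rules for single-qubit Fibonacci chains, and an arithmetic description of the gates they represent. The P-rule accounts for the braids and for every Euler decomposition among the chains. Three torsion rules account for all remaining identities. We proved that (T3) and (T5) cannot be dropped, but we do not know whether (T2) follows from the others.

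Our completeness theorem concerns one wire and the phases that occur in the single-qubit Fibonacci gates. The fragment proposed in~\cite{ak} also allows Hadamard boxes and any number of wires. For that fragment we have shown only that the standard rules and the P-rule are incomplete. On one wire, adding $H$ brings in the field $\QQ(\cos\frac{\pi}{10},\sqrt\tau)$, which has complex places, so the group no longer acts on a complex surface in the way used here.

It would also be useful to turn Theorem~\ref{thm:complete} into an explicit normal form, suitable for automatic simplification. Another direction is to adjoin a square root of the exchange phase in other anyon models, and to ask when the curve of braids again determines the whole group.

\end{document}
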